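\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,latexsym,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{re}[prop]{Remark}
\newcommand{\sub}[1]{\refstepcounter{subsection}\medskip\noindent{\bf \S \thesubsection\ #1}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{{\bf A short proof that gradient trees compute the Fukaya products near a non-Hausdorff Lagrangian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
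This paper gives a short proof of Ruan's theorem \cite[theorem 2.9]{R} that, near a non-Hausdorff exact Lagrangian submanifold, the $A^\infty$ products of the Fukaya category are counts of gradient trees. The precise statement is theorem \ref{main}. It includes the rigid case of the theorem of Fukaya and Oh for cotangent bundles, with coefficients in $\mathbb{Z}_2$.

\sub{Background:} Floer \cite{Fl} matched gradient lines on a manifold $L$ with pseudo holomorphic strips in $T^*L$. Three later developments concern us.

\medskip
{\bf (1)} Fukaya and Oh \cite{FO} extended the correspondence to trees and polygons, and Ekholm \cite{E} to Legendrian submanifolds of 1-jet spaces. Both glue local models at the vertices to strips along the legs. Bao and Zhu \cite{BZ} recently approached the gluing through obstruction bundles, and obtained existence for trees with one vertex when the metric is flat near it. Cant and Chen \cite{CC} studied the compactness problem in a general symplectic manifold.

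\medskip
{\bf (2)} The gluing can be avoided by changing the question. Iacovino \cite{I} found an inhomogeneous Cauchy-Riemann equation in $T^*L$ whose solutions are explicit. Abouzaid \cite{A} built an $A^\infty$ equivalence between Morse and Floer models of a plumbing. These arguments compare $A^\infty$ structures up to equivalence. They do not count the solutions of the unperturbed equation for a given almost complex structure.

\medskip
{\bf (3)} Ruan \cite{R} kept the unperturbed equation, allowed an arbitrary compatible almost complex structure, and replaced the zero section by a Lagrangian skeleton whose sheets may separate.

\sub{Setting:} Closed Lagrangians $L_0,\dots,L_N$ are immersed in an exact symplectic manifold. Any two of them coincide along a region $L_{ij}$ and separate at its boundary. Each $L_i$ is moved to the graph of $\epsilon\,df_i$. For small $\epsilon$, we show that the rigid polygons bounded by these graphs correspond bijectively to the rigid trees whose legs are gradient lines of $f_j-f_i$ in $L_{ij}$.

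\sub{The relation to \cite{R}:} The proof has the usual two halves, convergence and gluing. Three changes make it short.

\medskip
{\bf (1)} In \cite{FO,R} one first proves $|Dw|=O(\epsilon)$ for a polygon $w$ and then identifies its limit. This bound is delicate where two sheets separate, because their distance is not $O(\epsilon)$ there. We never use it. Completing a square in the area shows directly that $w$ solves the gradient equation with a small error in $L^2$. The separation of the sheets contributes a term of the favorable sign.

\medskip
{\bf (2)} There is no local model at a vertex. The approximate solution is the tree itself, lifted to the cotangent fibres by linear interpolation, and it is merely Lipschitz. Trees with a constant external leg, called exceptional in \cite{R}, need no separate treatment. In \cite[\S 7.3]{R} they require their own construction and a modification of $J$.

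\medskip
{\bf (3)} On a slit strip, $\bar\partial$ is an $L^2$ isometry. Averaging over vertical segments splits the linearized operator, up to a small error, into this isometry and the linearized gradient equation. This gives injectivity and surjectivity together, without exponential weights or an index theorem for $\bar\partial$. (In \cite[\S 10.2]{R} surjectivity is deduced from \cite{FO}, and for exceptional trees it is left to a later paper.) One inequality then gives existence, regularity and uniqueness.

\medskip
Several ingredients are borrowed. The slit strips are Ekholm's standard domains \cite{E} with slits of width zero. Completing the square is Bogomolny's device \cite{B}, familiar from the energy identities of Floer theory. A global use of Stokes' formula, and maps that ignore the vertex regions, appear in \cite{I} for the perturbed equation. Norms weighted by $\epsilon$ are standard in adiabatic limits \cite{DS,FO}. Transverse averaging with a cutoff correction at the vertices comes from the spectral theory of thin graph-like domains; see \cite{EP}. For two sheets, a version of proposition \ref{interior} is in \cite{A}. The rescaling argument of proposition \ref{small} and the breaking argument of proposition \ref{morse} are standard. No result of \cite{R}, \cite{FO} or \cite{E} is used in the proof.

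\sub{Organization:} Section 2 states the theorem. Section 3 describes the domains, and section 4 gives two preliminary estimates. Section 5 proves that polygons converge to trees. Section 6 sets up the equation near a tree, section 7 inverts its linearization, and section 8 solves it.

\medskip\noindent
{\bf Convention of notations:} We write $z=s+\sqrt{-1}\,t$ on the domain, and $u^\Re$, $u^\Im$ for the real and imaginary parts of $u\in\C^n$. The standard complex structure of $\C^n$ is $J_0$, and $\bar\partial=\partial_s+J_0\partial_t$. The Hessian of $f$ is $\mathcal{H}f$. Constants $C$, $c$ and the symbols $O(\cdot)$, $o(\cdot)$ are uniform in $\epsilon$ and over the domain, unless stated otherwise.

\section{Fukaya category and Morse category}
\sub{The neighborhood of a non-Hausdorff Lagrangian}

\medskip
Let $(M,\omega=d\alpha)$ be an exact symplectic manifold of dimension $2n$. Let $J$ be a compatible almost complex structure, with metric $g=\omega(\cdot,J\cdot)$. Let $\mathscr{L}\subset M$ be a compact exact non-Hausdorff Lagrangian submanifold. Fix $N\geq1$ and objects $(L_i,f_i)$, $0\leq i\leq N$, where $f_i$ is a smooth function on $L_i$. The data of \cite[\S 2.1]{R} are as follows, and nothing else about $\mathscr{L}$ is needed.

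\begin{itemize}
\item[(S1)] $\imath_i:L_i\to\mathscr{L}\subset M$ is a Lagrangian immersion of a closed $n$-manifold. There is one function $H$ on $\mathscr{L}$ with $\imath_i^*\alpha=d(H\circ\imath_i)$ for all $i$.
\item[(S2)] For $i\neq j$, the fibre product $L_{ij}=\{(p,q):\imath_i(p)=\imath_j(q)\}$ is a compact $n$-manifold with smooth, possibly empty, boundary. Its projections to $L_i$ and $L_j$ are immersions.
\item[(S3)] $\imath_i$ extends to a symplectic immersion $e_i$ of a disk bundle in $(T^*L_i,dx\wedge dy)$. The fibres are $g$-orthogonal to $L_i$, and $e_i=e_j$ on the fibres over $L_{ij}$.
\end{itemize}

Let $\Lambda_i^\epsilon$ be the immersed Lagrangian $e_i(\epsilon\,df_i)$, parametrized by $L_i$. Put $f_{ij}(p,q)=f_j(q)-f_i(p)$ on $L_{ij}$. Attach a thin collar to $L_{ij}$ to obtain a manifold $\hat L_{ij}$ with a local diffeomorphism to $L_i$, and give it the metric $\imath_i^*g$. In the coordinates $e_i$, the sheet $L_j$ is the graph of $dh_{ij}$ for a function $h_{ij}$ on $\hat L_{ij}$ with zero set $L_{ij}$. The first two genericity assumptions are these.

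\begin{itemize}
\item[(G1)] $f_{ij}$ is Morse, and its critical points lie in the interior of $L_{ij}$.
\item[(G2)] Near each point of $\partial L_{ij}$, either $h_{ij}\geq0$ and $\nabla f_{ij}$ points strictly outward, or $h_{ij}\leq0$ and $\nabla f_{ij}$ points strictly inward. Moreover $\langle\nabla h_{ij},\nabla f_{ij}\rangle\geq0$ on $\hat L_{ij}$, for a smooth extension of $f_{ij}$ which we now fix.
\end{itemize}

In \cite[\S 2.1]{R} the two sentences of (G2) are treated as two forms of one assumption, and both are used. The second is what excludes intersection points near $\partial L_{ij}$.

Over $\hat L_{ij}$, write $\Lambda_j^\epsilon$ as the graph of $\epsilon\,df_i+\beta$. The 1-form $\beta$ depends smoothly on $\epsilon$, equals $dh_{ij}$ at $\epsilon=0$, and equals $\epsilon\,df_{ij}$ on $L_{ij}$. Hence
\[
\beta=dh_{ij}+\epsilon\,df_{ij}+O(\epsilon\dist(\cdot,L_{ij})).
\]
Since $df_{ij}\neq0$ on the collar, (G2) gives
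\begin{equation}\label{sign}
\langle\beta,df_{ij}\rangle\geq\big(1-C\dist(\cdot,L_{ij})\big)\,\epsilon|df_{ij}|^2 .
\end{equation}
We take the collar so thin that the bracket is at least $\frac12$. By compactness, for small $\epsilon$ every intersection of $\Lambda_i^\epsilon$ with $\Lambda_j^\epsilon$ is a zero of $\beta$. So the intersections are the points $\x^\epsilon$ lying over the critical points $\x$ of $f_{ij}$, and they are transverse. This identifies the morphism spaces of the two categories.

\sub{Products in the Fukaya category}

\medskip
Read indices modulo $N+1$. Let $\vec\x=(\x_0,\dots,\x_N)$, where $\x_i$ is a critical point of $f_{i,i+1}$ with Morse index $\mu(\x_i)$, and set
\[
\Ind(\vec\x)=\sum_{i=0}^N\mu(\x_i)-Nn+N-2 .
\]
Take a disk with boundary points $p_0,\dots,p_N$ in counterclockwise order, and let $\partial_i$ be the arc from $p_{i-1}$ to $p_i$. A {\em polygon} is a continuous map $w$ of the disk to $M$ which is pseudo holomorphic away from the $p_i$ and sends $\partial_i$ to $\Lambda_i^\epsilon$. We require $w|_{\partial_i}$ to lift to a continuous path $b_i$ in $L_i$, with $(b_i,b_{i+1})=\x_i$ at $p_i$. Let $\M_J^\epsilon(\vec\x)$ be the set of polygons modulo biholomorphisms of the marked disk. A polygon is {\em regular} if its linearized Cauchy-Riemann operator, including the variations of the marked disk, is onto. The product is
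\[
m^N_{\rm Fukaya}(\x_0^\epsilon,\dots,\x_{N-1}^\epsilon)=\sum_{\x_N:\ \Ind(\vec\x)=0}\#\M_J^\epsilon(\vec\x)\ \x_N^\epsilon .
\]

\sub{Products in the Morse category}

\medskip
Let $\Gamma$ be a planar metric tree without 2-valent vertices, with $N+1$ infinite external legs ending at $p_0,\dots,p_N$. The end $p_N$ is the root, and a length coordinate $\tau$ increases away from it. The complementary regions carry the labels $0,\dots,N$. If a leg $\nu$ separates the regions $i<j$, we put $m=j-i$. The letters $i,j,m$ will always refer to the leg under discussion.

A {\em gradient tree} $\Upsilon$ with ends $\vec\x$ consists of such a $\Gamma$ and, on each leg, a curve in $L_{ij}$ satisfying
\begin{equation}\label{flow}
\dot\Upsilon=\nabla f_{ij}(\Upsilon)/m .
\end{equation}
Along the border of each region $i$, the $L_i$-components must form a continuous path from $\x_{i-1}$ to $\x_i$. The factor $1/m$ only rescales the legs. Legs may be constant, except that for $N=1$ we take nonconstant lines modulo translation. Let $\M_g(\vec\x)$ be the set of gradient trees, and define $m^N_{\rm Morse}$ by the formula above with $\M_g(\vec\x)$ in place of $\M_J^\epsilon(\vec\x)$. A tree with $\Ind=0$ is called {\em rigid}.

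Suppose $\Gamma$ is trivalent. On each of its $N-2$ internal legs fix a smooth function $\kappa_\nu$ of integral 1, supported away from the vertices. For $\lambda\in\R^{N-2}$, also write $\lambda$ for the function $\sum\lambda_\nu\kappa_\nu$ on $\Gamma$. The substitution $d\tau'=(1+\lambda)d\tau$ lengthens $\nu$ by $\lambda_\nu$, and multiplies the right side of (\ref{flow}) by $1+\lambda$. Trivialize the tangent spaces along $\Upsilon$ by parallel transport. The linearized equation is then given by
\begin{equation}\label{DU}
\begin{gathered}
\D_\Upsilon:H^1(\Gamma,\R^n)\times\R^{N-2}\to L^2(\Gamma,\R^n),\\
\D_\Upsilon(\xi,\lambda)=\dot\xi-(\mathcal{H}f_{ij}\,\xi+\lambda\nabla f_{ij})/m ,
\end{gathered}
\end{equation}
where elements of $H^1(\Gamma)$ are continuous at the vertices. For $N=1$ there is no $\lambda$, and we remove translations by requiring $\langle\xi(0),\dot\Upsilon(0)\rangle=0$.

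This operator has index $\Ind(\vec\x)$. Indeed, on a single leg the ordinary differential operator is onto, with kernel of dimension $n$ if the leg is internal and $\mu(\x_i)$ if it ends at $p_i$. There are $N-2$ further parameters, and each of the $N-1$ vertices imposes $2n$ conditions. For $N=1$, cut the line at a point and count in the same way. The last genericity assumption is the following.

\begin{itemize}
\item[(G3)] For any subsequence of the objects, no gradient tree has negative index. Every rigid tree is trivalent, isolated and transversely cut out, that is, $\D_\Upsilon$ is invertible.
\end{itemize}

By the index count, transversality says that a rigid tree has no infinitesimal deformation. This is the sense in which rigidity is used in \cite[\S 10.1]{R}.

\begin{theorem}\label{main}
Assume (S1)--(S3) and (G1)--(G3), and let $\epsilon>0$ be small. Whenever $\Ind(\vec\x)=0$, the sets $\M_J^\epsilon(\vec\x)$ and $\M_g(\vec\x)$ are finite and in bijection, and every polygon in $\M_J^\epsilon(\vec\x)$ is regular. Consequently $m^N_{\rm Fukaya}=m^N_{\rm Morse}$ over $\mathbb{Z}_2$.
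\end{theorem}
\pf There are finitely many $\vec\x$. For each of them, apply proposition \ref{morse} and theorems \ref{exist} and \ref{bij}.
\epf

\begin{re}
{\bf [\textit{Coefficients}]:} As in \cite[remark 2.10]{R}, the identity is one of counts modulo 2, and orientations are not discussed. The bounded geometry of $M$ assumed in \cite[\S 6]{R} is not needed.
\end{re}

\section{Conformal models}
For $a\in\R^{N-1}$, let $\Theta(a)$ be the strip $\R\times[0,N]$ cut along the slits $[a_l,\infty)\times\{l\}$, $1\leq l\leq N-1$. Both sides of each slit belong to the boundary. The bottom is $\partial_0$, the $l$-th slit is $\partial_l$, and the top is $\partial_N$. The point $p_N$ is at $s=-\infty$. We call $(a_l,l)$ a {\em tip}.

\begin{prop}\label{slit}
Every marked disk, with its marked points removed, is biholomorphic to some $\Theta(a)$. A biholomorphism between two such domains that preserves the labels is a horizontal translation.
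\end{prop}
\pf View the disk as the upper half plane with $p_N=\infty$. The function $-\frac1\pi\sum_{l<N}\log(p_l-\zeta)$ has imaginary part $l$ on $\partial_l$. Its derivative has one simple zero between each two consecutive finite $p_l$, and no others. It is therefore the Schwarz-Christoffel map onto some $\Theta(a)$. For the second claim, $t$ is the only bounded harmonic function equal to $l$ on each $\partial_l$.
\epf

Let $\Theta=\Theta(a/\epsilon)$. Collapsing each maximal vertical segment to a point gives a map $\phi:\Theta\to\Gamma$ onto a planar tree, which we metrize by $\tau=\epsilon s$. The vertices come from the segments through tips. Over a leg $\nu$ lies a rectangle $\Theta(\nu)$ of height $m$, with bottom on $\partial_i$ and top on $\partial_j$. Every $\Gamma$ arises in this way: take $a_l$ to be the value of $\tau$ at which the paths from the root to $p_{l-1}$ and $p_l$ part.

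Suppose $\Gamma$ is trivalent. The substitution $ds'=(1+\lambda)ds$, with $\lambda=\lambda(\phi(z))$, identifies $\Theta$ with the domain of the tree whose legs are lengthened by $\lambda_\nu$. The Cauchy-Riemann equation on that domain becomes
\begin{equation}\label{CR}
\partial_sw+(1+\lambda)J\partial_tw=0 .
\end{equation}

Let $\rho(z)$ be the minimum of 1 and the distance in $\Theta$ from $z$ to the tips. Distinct tips are at least 1 apart. So, uniformly in $a$ and $\epsilon$, we can cover $\Theta$ by disks and half disks $U'$ of a few fixed sizes, having larger concentric charts $U$ that overlap boundedly. The coordinate on $U$ is $\sqrt{z-z_l}$ around a tip $z_l$, and $z$ elsewhere. We call these {\em standard charts}. Their Euclidean metrics are comparable to $|dz|^2/\rho$. Thus the $L^2$, $L^4$ and $L^\infty$ norms of a derivative in these charts correspond to
\[
\|Du\|_2,\qquad\|\rho^{1/4}Du\|_4,\qquad\|\rho^{1/2}Du\|_\infty ,
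\]
computed in the coordinate $z$. The same holds for $\bar\partial u$.

\section{Estimates of pseudo holomorphic polygons}
We quote three standard local facts.

\begin{itemize}
\item[(E1)] \cite[\S 4.3]{Si} For a compact $K\subset M$ there are $c,r_0>0$ with the following property. A nonconstant connected compact pseudo holomorphic curve through $p\in K$, whose boundary lies outside the ball $B_r(p)$ with $r\leq r_0$, has area at least $cr^2$.
\item[(E2)] \cite[\S B.4]{MS} A pseudo holomorphic $W^{1,4}$ map of a disk, or of a half disk with the diameter sent to a totally real submanifold, is smooth. A sequence of such maps into a compact set, with bounded first derivatives and smoothly convergent boundary conditions, has a subsequence converging in $C^\infty_{\rm loc}$.
\item[(E3)] \cite[\S\S B.2--B.3]{MS} Let $U'\subset U$ be concentric disks or half disks of different radii. Let $u\in H^1(U,\C^n)$, real on the diameter in the second case. Then $\|Du\|_{L^4(U')}\leq C(\|\bar\partial u\|_{L^4(U)}+\|Du\|_{L^2(U)})$.
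\end{itemize}

\begin{prop}\label{area}
Every $w\in\M_J^\epsilon(\vec\x)$ has area $\int_\Theta|\partial_sw|^2=\epsilon A$, where $A=\sum_{i=0}^Nf_{i,i+1}(\x_i)$.
\end{prop}
\pf The closed form $e_i^*\alpha+y\,dx$ has a primitive $G_i$ equal to $H\circ\imath_i$ on the zero section. By (S3), $G_i=G_j$ on the fibres over $L_{ij}$. On $\Lambda_i^\epsilon$ we have $\alpha=d(G_i-\epsilon f_i)$. The $G_i$ cancel at the corners, so the boundary integral of $\alpha$ is $\epsilon A$.

It remains to justify Stokes' formula at the ends. Let $E(R)$ be the area over $|s|\leq R$, and $\ell(R)$ the total length of $w$ on $|s|=R$. As $R\to\infty$, we have $E=\epsilon A+o(1)+O(\ell)$ and $E'\geq c\,\ell^2$. If $E$ were unbounded, then eventually $E'\geq c'E^2$, and $E$ would blow up at finite $R$. So $E$ is bounded, $\ell\to0$ along a sequence, and $E\to\epsilon A$.
\epf

\begin{prop}\label{small}
If $w_k\in\M_J^{\epsilon_k}(\vec\x)$ and $\epsilon_k\to0$, then $\|\rho^{1/2}Dw_k\|_\infty\to0$. In particular, the length of $w_k$ on vertical segments tends to zero uniformly.
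\end{prop}
\pf The areas tend to zero, so by (E1) the images stay in a compact neighborhood of $\bigcup\imath_i(L_i)$. Suppose that, along a subsequence, $|Dw_k|\geq c$ at some point of $U'$ in a standard chart. Let $d(z)$ be the distance to the circular part of $\partial U$. Choose $z_k$ maximizing $d\,|Dw_k|$, and put $R_k=|Dw_k(z_k)|$. Then $d(z_k)R_k\geq c'$, and $|Dw_k|\leq2R_k$ within distance $c'/2R_k$ of $z_k$.

Rescale by $R_k$. We obtain maps on a ball of fixed radius, possibly cut by a boundary line, whose derivative has norm at most 2 everywhere and norm 1 at the center. After shrinking the ball, the boundary values lie in one embedded sheet of $\Lambda_i^{\epsilon_k}$, because the lift $b_i$ has bounded derivative. By (E2) a subsequence converges in $C^1$ near the center. The areas are then bounded below, a contradiction. The last claim follows because $\int\rho^{-1/2}dt$ is bounded on vertical segments.
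\epf

\section{Convergence of polygons to gradient trees}
Let $w_k\in\M_J^{\epsilon_k}(\vec\x)$ with $\epsilon_k\to0$. Pass to a subsequence in which the trees $\Gamma_k$ of the domains have one combinatorial type. We often drop the index $k$.

Consider a vertical segment of $\Theta(\nu)$, and the pair $(b_i,b_j)\in L_i\times L_j$ at its ends. By proposition \ref{small} the two images in $M$ are $o(1)$ apart. By compactness, the pair is within $o(1)$ of $L_{ij}$. Hence on $\Theta(\nu)$ we can write
\[
w=e_i(x,y),\qquad x\in\hat L_{ij},\quad y\in T_x^*\hat L_{ij},\qquad\dist(x,L_{ij})+|y|=o(1).
\]
The covector $Y=y-\epsilon\,df_i(x)$ vanishes on the bottom and equals $\beta(x)$ on the top. By (S3), along the zero section $J$ sends a tangent vector to its metric dual in the fibre. Identifying vectors with covectors, we get from $\partial_tw=J\partial_sw$ that
\begin{equation}\label{split}
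\nabla_tY=\partial_sx+o(1)|\partial_tw|,\qquad|\partial_sx|\leq(1+o(1))|\partial_sw| .
\end{equation}

\begin{prop}\label{square}
$\displaystyle\sum_\nu\int_{\Theta(\nu)}\Big|\partial_sx-\frac\epsilon m\nabla f_{ij}(x)\Big|^2=o(\epsilon)$.
\end{prop}
\pf Write $f=f_{ij}$. Fix a vertical segment $\sigma$. Let $\ell$ be the length of $w|_\sigma$, and let $v$ be the value of $|df|$ at the top. On $\sigma$ we have $|Y|\leq C\ell$ and $|df|=v+O(\ell)$. Integrating $\partial_t\langle Y,df(x)\rangle$ over $\sigma$ and using (\ref{split}),
\[
\langle\beta,df\rangle_{\rm top}=\int_\sigma df(\partial_sx)\,dt+o(1)\,\ell v+O(\ell^2).
\]
By (\ref{sign}), the left side is at least $(1-o(1))\epsilon v^2$, and $\epsilon v\leq2|\beta|\leq C\ell$. The latter bound also gives $\frac\epsilon m\int_\sigma|df|^2dt=\epsilon v^2+O(\ell^2)$. It shows as well that each of $o(1)\epsilon v^2$, $o(1)\ell v$ and $O(\ell^2)$ is $o(1)\ell^2/\epsilon$. Therefore
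\begin{equation}\label{cross}
\int_\sigma\Big(df(\partial_sx)-\frac\epsilon m|df|^2\Big)dt\geq-o(1)\,\ell^2/\epsilon .
\end{equation}
By Cauchy-Schwarz and proposition \ref{area}, $\sum_\nu\int\ell^2ds\leq N\epsilon A$. Since $\epsilon|df|\leq C\ell$, it follows that all the integrals below converge.

Next, $\frac1m\int_{\Theta(\nu)}df(\partial_sx)$ is the difference between the mean values of $f(x)$ on the two ends of $\Theta(\nu)$. At a vertex, each such mean is $f_j(b_j)-f_i(b_i)+o(1)$, and these terms cancel in the sum over $\nu$. The infinite ends contribute $A$. Hence
\begin{equation}\label{tele}
\sum_\nu\frac1m\int_{\Theta(\nu)}df(\partial_sx)=A+o(1).
\end{equation}
Now expand the square:
\[
\Big|\partial_sx-\frac\epsilon m\nabla f\Big|^2=|\partial_sx|^2-\frac\epsilon m\,df(\partial_sx)-\frac\epsilon m\Big(df(\partial_sx)-\frac\epsilon m|df|^2\Big).
\]
Integrate and sum over $\nu$. The first term gives at most $\epsilon A+o(\epsilon)$, by (\ref{split}) and proposition \ref{area}. The second gives $-\epsilon A+o(\epsilon)$, by (\ref{tele}). The third gives at most $o(\epsilon)$, by (\ref{cross}).
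\epf

By Fubini's theorem, each rectangle contains a horizontal line $t=t_\nu$ on which the curve $c_k(\tau)=x(\tau/\epsilon,t_\nu)$ satisfies
\begin{equation}\label{approx}
\int_\nu|\dot c_k-\nabla f_{ij}(c_k)/m|^2d\tau\to0 .
\end{equation}
These curves stay within $o(1)$ of $L_{ij}$, satisfy the matching conditions at the vertices up to $o(1)$, and have the ends $\vec\x$. We call any sequence with these properties and (\ref{approx}) a sequence of {\em approximate trees}. What remains of the convergence is finite dimensional Morse theory.

\begin{prop}\label{morse}
Let $\Ind(\vec\x)=0$. A sequence of approximate trees has a subsequence converging uniformly to a rigid tree, with the lengths of the internal legs converging too. (For $N=1$ we allow translations.) Moreover, $\M_g(\vec\x)$ is finite.
\end{prop}
\pf On each leg,
\[
\frac d{d\tau}f_{ij}(c_k)\geq\frac1{2m}|\nabla f_{ij}|^2-\frac m2|\dot c_k-\nabla f_{ij}/m|^2 .
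\]
So $\int|\nabla f_{ij}(c_k)|^2$ is bounded, and hence so is $\int|\dot c_k|^2$. Given base points in $\Gamma_k$, a subsequence therefore converges uniformly at bounded distance from them. In the limit, legs whose length tends to zero collapse, and legs whose length tends to infinity become external. The limit solves (\ref{flow}) in the $L_{ij}$, matches at the vertices, and tends to critical points at its ends. It is either a constant line or a gradient tree for a subsequence of the objects. In the second case we call it a {\em piece}.

Choose sequences of base points one after another, at mutually diverging distances and each producing a piece, for as long as possible. At most $N-1$ pieces have a vertex. Every other piece joins two different critical values, so it uses a definite part of the bounded integral $\int|\nabla f_{ij}(c_k)|^2$. Thus the process stops, say with $K+1$ pieces.

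For each $\delta>0$ there is now an $R$ such that, for large $k$, the part of $\Gamma_k$ farther than $R$ from the base points has no vertex and is mapped $\delta$-close to the critical points. Otherwise there would be a further piece. Each interval of this part stays near a single critical point. There is at least one piece, since otherwise $N=1$, $\x_0=\x_1$ and $\Ind(\vec\x)=-1$. So the pieces form a tree with ends $\vec\x$, broken at $K$ critical points.

The indices of a critical point for $f_{ij}$ and for $f_{ji}$ add up to $n$. Hence the indices of the pieces add up to $\Ind(\vec\x)-K=-K$. By (G3), $K=0$, and the single piece is rigid and trivalent. So no leg has collapsed, and the convergence is uniform.

Finally, infinitely many distinct rigid trees would subconverge to a rigid tree that is not isolated.
\epf

Vertical segments have short images, so propositions \ref{square} and \ref{morse} give the following.

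\begin{theorem}\label{conv}
Let $\Ind(\vec\x)=0$, $\epsilon_k\to0$ and $w_k\in\M_J^{\epsilon_k}(\vec\x)$. After passing to a subsequence, there is a rigid tree $\Upsilon$, defined on some $\Gamma$, with the following property. Each $w_k$ is represented by a solution of (\ref{CR}) on the domain associated with $(\Gamma,\epsilon_k)$, with parameter $\lambda^k\to0$. The distance from $w_k$ to $\Upsilon\circ\phi$ tends to zero uniformly, and the same holds for the boundary lifts in the $L_i$.
\hfill$\Box$
\end{theorem}

The next fact allows us to forget the separation of the sheets from now on.

\begin{prop}\label{interior}
The closure of each leg of a rigid tree lies in the interior of its $L_{ij}$.
\end{prop}
\pf Critical points are interior by (G1). A leg cannot touch $\partial L_{ij}$ at an inner point, because the flow is transverse to $\partial L_{ij}$.

Consider a vertex, and call its labels $0,1,2$ in increasing order. The three legs leave it in the directions $\nabla f_{01}$, $\nabla f_{12}$, $\nabla f_{20}$. So each of these vectors points strictly inward if the vertex lies on the boundary of the corresponding $L_{ab}$. The vertex is interior to $L_{ab}$ exactly when the germs of the sheets $L_a$ and $L_b$ agree there. Suppose the three germs do not all agree.

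If two agree, say $L_0$ and $L_1$, then $h_{02}=h_{12}$ locally. By (G2), $\nabla f_{02}$ and $\nabla f_{12}$ point to the same side. This is impossible, since $\nabla f_{12}$ and $\nabla f_{20}$ both point inward.

If no two agree, each $L_{ab}$ has a tangent half space. A point lying in two of the $L_{ab}$ lies in the third. So a vector off the three bounding hyperplanes cannot lie in exactly two of the half spaces. Applying this to its negative, it cannot lie in exactly one. Hence the half spaces coincide. Their interior then contains three vectors with sum zero, which is absurd.
\epf

\section{The approximate solution}
Fix a rigid tree $\Upsilon$, defined on $\Gamma$, and let $\Theta$ be the domain associated with $(\Gamma,\epsilon)$. By proposition \ref{interior} and compactness, there is a radius with the following property. For each $q\in\Gamma$, the sheets whose regions touch $q$ coincide on the ball of that radius about $\Upsilon(q)$, and so do their maps $e_i$.

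The parallel frame along $\Upsilon$ gives normal coordinates $\xi$ on this ball, and dual fibre coordinates $y$. We obtain charts $\Psi_q(\xi,y)$ of $M$ with uniformly bounded derivatives. They are continuous in $q$ and smooth along each leg, with $\partial_\tau\Psi_q=O(|\dot\Upsilon|)$. By (S3), $\Psi_q^*J=J_0$ at the origin.

For $z\in\Theta(\nu)$ put
\[
f_z=\frac{j-t}m\,f_i+\frac{t-i}m\,f_j .
\]
This jumps across the vertical segment through a tip. Call the rectangle of width 1 just to the left of that segment a {\em junction}. On each junction, redefine $f_z$ by interpolating linearly in $s$ between the formula above and the values on the right of the segment. Then $f_z$ is a combination of the $f_i$ with uniformly Lipschitz coefficients, and $f_z=f_i$ for $z\in\partial_i$. For $u\in\C^n$ with $|u|<r$, where $r$ is small and fixed, define
\[
\Phi_z(u)=\Psi_{\phi(z)}\big(u^\Re,\ u^\Im+\epsilon\,df_z(u^\Re)\big).
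\]
Each $\Phi_z$ is a chart of $M$. For $z\in\partial_i$ it identifies the real points with a sheet of $\Lambda_i^\epsilon$. The approximate solution is $z\mapsto\Phi_z(0)$, which tends to $\x_i^\epsilon$ at $p_i$.

Substitute $w(z)=\Phi_z(u(z))$ in (\ref{CR}) and apply $(d\Phi_z)^{-1}$. The equation becomes $F(u,\lambda)=0$, with $u$ real on $\partial\Theta$, where
\begin{equation}\label{F}
\begin{gathered}
F(u,\lambda)=\partial_su+(1+\lambda)J_z(u)\partial_tu+\epsilon Z_z(u,\lambda),\qquad J_z=\Phi_z^*J,\\
\epsilon Z_z(u,\lambda)=(d\Phi_z)^{-1}\big(\partial_s\Phi_z+(1+\lambda)J\partial_t\Phi_z\big)(u).
\end{gathered}
\end{equation}
Let $Z'_z$ be the derivative of $Z_z$ in $(u,\lambda)$ at $(0,0)$.

\begin{prop}\label{coef}
The maps $J_z$, $Z_z$ and their first two derivatives in $(u,\lambda)$ are uniformly bounded, and $J_z(0)=J_0+O(\epsilon)$. Outside the junctions, for real $\xi$,
\begin{gather}
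|Z_z(0,0)|\leq C\epsilon|\dot\Upsilon|,\label{Z0}\\
Z'_z(\xi,\lambda)=-(\mathcal{H}f_{ij}\,\xi+\lambda\nabla f_{ij})/m+O(\epsilon)(|\xi|+|\lambda|).\label{Z1}
\end{gather}
\end{prop}
\pf The chart $\Phi_z$ depends on $z$ only through $\tau=\epsilon s$ and $\epsilon f_z$. So $\partial_s\Phi_z$, $\partial_t\Phi_z$ and their derivatives in $u$ are $O(\epsilon)$. This gives the first sentence.

Outside the junctions, $Z_z$ is a smooth function of $\epsilon$ for fixed $(\tau,t)$. We evaluate it at $\epsilon=0$ and real $u=\xi$. Put $\psi_\tau(\xi)=\Psi_\tau(\xi,0)$. Then $\epsilon^{-1}\partial_s\Phi_z$ becomes $\partial_\tau\psi_\tau$. Also $\epsilon^{-1}\partial_t\Phi_z$ becomes the fibre vector $df_{ij}/m$, which $J$ sends to $-\nabla f_{ij}/m$. Thus at $\epsilon=0$,
\[
Z_z(\xi,\lambda)=(d\psi_\tau)^{-1}\Big(\partial_\tau\psi_\tau(\xi)-\frac{1+\lambda}m\nabla f_{ij}(\psi_\tau(\xi))\Big).
\]
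In other words, $\dot\xi+Z_z(\xi,\lambda)=0$ is then the gradient equation for the curve $\psi_\tau(\xi(\tau))$. So $Z_z$ vanishes at $(0,0)$, and its derivative there is read off from (\ref{DU}). This proves (\ref{Z1}). For (\ref{Z0}), note that $\epsilon^{-1}\partial_s\Phi_z(0)$ and $\epsilon^{-1}\partial_t\Phi_z(0)$ are linear in $\dot\Upsilon=\nabla f_{ij}/m$, with coefficients smooth in $\epsilon$.
\epf

\section{Invertibility of the linearized operator}
Let $\B_0$ be the space of pairs $\uu=(u,\lambda)$ with $u\in H^1(\Theta,\C^n)$ real on $\partial\Theta$ and $\lambda\in\R^{N-2}$. Let $Pu$ be the mean of $u^\Re$ over vertical segments. For $N=1$ there is no $\lambda$, and we require
\begin{equation}\label{slice}
\langle Pu(0),\dot\Upsilon(0)\rangle=0 .
\end{equation}
Define $\B_1\subset\B_0$ and $\B_2\subset L^2(\Theta,\C^n)$ by the finiteness of the norms
\begin{gather*}
\|\uu\|_{\B_0}=\|Du\|_2+\epsilon\|u\|_2+\epsilon^{1/2}|\lambda|,\qquad
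\|\uu\|_{\B_1}=\|\uu\|_{\B_0}+\|\rho^{1/4}Du\|_4,\\
\|\eta\|_{\B_2}=\|\eta\|_2+\|\rho^{1/4}\eta\|_4 .
\end{gather*}
Put $|\uu|_\infty=\sup|u|+|\lambda|$. We have the uniform bounds
\begin{equation}\label{sob}
\|\epsilon u\|_{\B_2}+\|\epsilon\,\lambda\circ\phi\|_{\B_2}\leq C\|\uu\|_{\B_0},\qquad
|\uu|_\infty\leq C\epsilon^{-1/2}\|\uu\|_{\B_1}.
\end{equation}
The first follows from $\|u\|_4\leq C\|u\|_{H^1}$, since $\lambda\circ\phi$ is supported on an area $O(1/\epsilon)$. For the second, the one dimensional Sobolev inequality in the variable $\tau$ bounds the vertical means of $u$ by $C\epsilon^{-1/2}\|\uu\|_{\B_0}$. Morrey's inequality in the standard charts bounds the oscillation of $u$ on a vertical segment by $C\|\rho^{1/4}Du\|_4$.

The operator to be inverted is
\[
\D\uu=\bar\partial u+\epsilon Z'_z(u,\lambda).
\]
Let $V$ be the space of functions $u:\Theta\to\C^n$ that are $H^1$ on bounded sets, are real on $\partial\Theta$, and have $Du\in L^2$.

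\begin{lm}\label{hodge}
The map $\bar\partial:V\to L^2$ is onto, and $\|\bar\partial u\|_2=\|Du\|_2$.
\end{lm}
\pf Work one component at a time. As a plane vector field, $\bar\partial u$ is $\nabla u^\Re+\nabla^\perp u^\Im$, where $\nabla^\perp=(-\partial_t,\partial_s)$. The Poincar\'e inequality on vertical segments shows that $u^\Im$ ranges over $H^1_0(\Theta)$, and that $\nabla^\perp H_0^1$ is closed in $L^2$. Its orthogonal complement consists of the curl free fields. These are exactly the gradients, because $\Theta$ is simply connected.
\epf

\begin{prop}\label{inv}
For small $\epsilon$, the operator $\D:\B_1\to\B_2$ is invertible, and $\|\D^{-1}\|\leq C$.
\end{prop}
\pf We first invert $\D:\B_0\to L^2$ by splitting both spaces.

\medskip
{\bf Step 1: the splitting.} The map $P$ is the orthogonal projection of $L^2$ onto the space $W'$ of real functions pulled back from $\Gamma$. Let $W''$ be its kernel. For $u\in V$, the part $u^\Im$ vanishes at both ends of each vertical segment. Therefore
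\[
P\bar\partial u=\partial_sPu\ \text{ on each rectangle},\qquad\|u-Pu\|_2\leq C\|Du\|_2 .
\]
The function $Pu$ may jump at the vertices. For each leg $\nu$ other than the root leg, let $\delta_\nu(u)$ be the jump of $Pu$ on entering $\nu$. The trace and Poincar\'e inequalities on the junction give $|\delta_\nu(u)|\leq C\|Du\|_2$.

Fix a smooth compactly supported function $\theta_\nu(\tau)$ on $\nu$, equal to 1 at its initial vertex and to 0 at its other end. Extend it by zero to the other legs. On $\Theta(\nu)$ we have $\|\theta_\nu\|_2\leq C\epsilon^{-1/2}$ and $\|\partial_s\theta_\nu\|_2\leq C\epsilon^{1/2}$. Put
\[
Qu=Pu-\sum_\nu\delta_\nu(u)\theta_\nu .
\]
Then $Q$ is a projection onto the real functions pulled back from {\em continuous} functions on $\Gamma$. For $v=u-Qu=(u-Pu)+\sum\delta_\nu(u)\theta_\nu$, the estimates above give
\begin{equation}\label{fluct}
\|Dv\|_2\leq C\|Du\|_2,\qquad\epsilon\|v\|_2+\|P\bar\partial v\|_2\leq C\epsilon^{1/2}\|Du\|_2 .
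\end{equation}
Hence $\B_0=X'\oplus X''$, with uniformly bounded projections, where
\[
X'=\{(\xi\circ\phi,\lambda)\in\B_0:\xi\in H^1(\Gamma,\R^n)\},\qquad X''=\{(v,0)\in\B_0:Qv=0\}.
\]

{\bf Step 2: the block $X'\to W'$.} On $X'$ the $\B_0$-norm is comparable to $\epsilon^{1/2}(\|\xi\|_{H^1(\Gamma)}+|\lambda|)$. So by (G3), the map
\[
\D'(\xi\circ\phi,\lambda)=\epsilon\,\D_\Upsilon(\xi,\lambda)\circ\phi
\]
is an isomorphism $X'\to W'$ with uniformly bounded inverse. By (\ref{Z1}), $\D-\D'$ is pointwise $O(\epsilon^2)(|\xi|+|\lambda\circ\phi|)$ outside the junctions. On the junctions, whose area is bounded, it is $O(\epsilon)(\sup|\xi|+|\lambda|)$. Its $L^2$ norm is thus at most $C\epsilon(\|\xi\|_{H^1(\Gamma)}+|\lambda|)$. This means that $\|\D-\D'\|\leq C\epsilon^{1/2}$ on $X'$.

\medskip
{\bf Step 3: the block $X''\to W''$.} Put $\D''=(1-P)\bar\partial$. Lemma \ref{hodge} and (\ref{fluct}), applied with $u=v$, show that on $X''$
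\[
\|\D''v\|_2\geq\tfrac12\|v\|_{\B_0},\qquad\|\D v-\D''v\|_2\leq C\epsilon^{1/2}\|v\|_{\B_0}.
\]
Given $\eta\in W''$, solve $\bar\partial u=\eta$ in $V$ and set $v=u-Qu$. Then $v\in X''$ by (\ref{fluct}). Also $\D''v=\eta$, because $\bar\partial Qu\in W'$. So $\D'':X''\to W''$ is an isomorphism.

Thus $\D$ differs by $O(\epsilon^{1/2})$ from $\D'\oplus\D''$, whose inverse is uniformly bounded. Hence $\D:\B_0\to L^2$ has a uniformly bounded inverse.

\medskip
{\bf Step 4: the $L^4$ bound.} Let $\D\uu=\eta\in\B_2$. By (\ref{sob}) and the result just proved,
\[
\|\bar\partial u\|_{\B_2}\leq\|\eta\|_{\B_2}+C\|\uu\|_{\B_0}\leq C\|\eta\|_{\B_2}.
\]
Apply (E3) in each standard chart and add the fourth powers. Since $\sum_U\|Du\|^4_{L^2(U)}\leq C\|Du\|_2^4$, we obtain $\|\rho^{1/4}Du\|_4\leq C\|\eta\|_{\B_2}$.
\epf

\section{Existence and uniqueness}
\begin{lm}\label{quad}
We have $\|F(0)\|_{\B_2}\leq C\epsilon$. If $\uu,\uu'\in\B_1$ and $|\uu|_\infty,|\uu'|_\infty<r$, then
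\begin{multline}\label{key}
\|F(\uu)-F(\uu')-\D(\uu-\uu')\|_{\B_2}\\
\leq C\big(\epsilon+|\uu|_\infty+\epsilon^{-1/2}\|\uu'\|_{\B_1}\big)\|\uu-\uu'\|_{\B_1}.
\end{multline}
\end{lm}
\pf The error $F(0)=\epsilon Z_z(0,0)$ is $O(\epsilon)$ on the junctions. Elsewhere it is $O(\epsilon^2|\dot\Upsilon|)$ by (\ref{Z0}), and $\dot\Upsilon\in L^2(\Gamma)\cap L^\infty(\Gamma)$. This gives the first bound.

Write $\tilde J(\uu)=(1+\lambda)J_z(u)$. The expression on the left of (\ref{key}) equals
\begin{multline*}
(\tilde J(\uu)-J_0)\partial_t(u-u')+(\tilde J(\uu)-\tilde J(\uu'))\partial_tu'\\
+\epsilon\big(Z_z(\uu)-Z_z(\uu')-Z'_z(\uu-\uu')\big).
\end{multline*}
By proposition \ref{coef} and (\ref{sob}), the three terms have $\B_2$-norm at most $C$ times
\begin{gather*}
(\epsilon+|\uu|_\infty)\|\uu-\uu'\|_{\B_1},\qquad|\uu-\uu'|_\infty\|\uu'\|_{\B_1},\\
(|\uu|_\infty+|\uu'|_\infty)\|\uu-\uu'\|_{\B_0},
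\end{gather*}
respectively. Now use the second bound in (\ref{sob}).
\epf

The important feature of (\ref{key}) is that its first factor contains no derivative of $u$. Uniform closeness to the tree is therefore enough for uniqueness.

\begin{theorem}\label{exist}
For each rigid tree $\Upsilon$ there is a $\delta>0$ such that, for small $\epsilon$, the map $F$ has exactly one zero $\uu^\epsilon\in\B_1$ with $|\uu^\epsilon|_\infty\leq\delta$. It satisfies $|\uu^\epsilon|_\infty=O(\epsilon^{1/2})$, and it defines a regular polygon $w_\Upsilon^\epsilon\in\M_J^\epsilon(\vec\x)$.
\end{theorem}
\pf Consider $\uu\mapsto\uu-\D^{-1}F(\uu)$ on the ball $\|\uu\|_{\B_1}\leq C_1\epsilon$. By proposition \ref{inv}, lemma \ref{quad} and (\ref{sob}), this map moves $0$ by $O(\epsilon)$ and has Lipschitz constant $O(\epsilon^{1/2})$. For $C_1$ large and $\epsilon$ small, it is a contraction of the ball. Its fixed point $\uu^\epsilon$ is a zero of $F$, and $|\uu^\epsilon|_\infty=O(\epsilon^{1/2})$.

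If $\uu\in\B_1$ is a zero with $|\uu|_\infty\leq\delta$, then (\ref{key}) with $\uu'=\uu^\epsilon$ gives
\[
\|\uu-\uu^\epsilon\|_{\B_1}\leq C(\delta+\epsilon^{1/2})\|\uu-\uu^\epsilon\|_{\B_1}.
\]
So $\uu=\uu^\epsilon$ when $\delta$ and $\epsilon$ are small.

The map $w_\Upsilon^\epsilon(z)=\Phi_z(u^\epsilon(z))$ is $W^{1,4}$ in the standard charts and solves (\ref{CR}), so it is smooth by (E2). Its boundary lifts are $\psi_\tau(u^\epsilon)\in L_i$. Since $u^\epsilon\in W^{1,4}$ on the ends, $u^\epsilon$ tends to zero there, and the corners are the $\x_i^\epsilon$.

By (\ref{key}), the derivative of $F$ at $\uu^\epsilon$ is within $O(\epsilon^{1/2})$ of $\D$, so it is invertible. At a zero of $F$, this derivative is the linearized Cauchy-Riemann operator in the trivialization $d\Phi_z$, with $\lambda$ varying the marked disk. Hence $w_\Upsilon^\epsilon$ is regular. (The usual Fredholm operator $W^{1,4}\to L^4$ is onto as well, since its range is closed and contains the dense subspace $\B_2$.)
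\epf

\begin{theorem}\label{bij}
Let $\Ind(\vec\x)=0$. For small $\epsilon$, the map $\Upsilon\mapsto w_\Upsilon^\epsilon$ is a bijection $\M_g(\vec\x)\to\M_J^\epsilon(\vec\x)$.
\end{theorem}
\pf There are finitely many trees, so the map is defined for all small $\epsilon$. The boundary lifts of $w_\Upsilon^\epsilon$, and the leg lengths of its domain, are within $O(\epsilon^{1/2})$ of those of $\Upsilon$. By proposition \ref{slit}, isomorphic polygons differ by a translation. So distinct trees give distinct polygons.

If surjectivity fails, there are $\epsilon_k\to0$ and $w_k\in\M_J^{\epsilon_k}(\vec\x)$ outside the image. By theorem \ref{conv}, we may assume that $w_k=\Phi_z(u_k)$ in the charts of some rigid $\Upsilon$. Here $u_k$ is real on the boundary, and $\uu_k=(u_k,\lambda^k)$ satisfies $F(\uu_k)=0$ and $|\uu_k|_\infty\to0$.

When $N=1$ we must also arrange (\ref{slice}). After translating $w_k$ by $\sigma/\epsilon_k$, the left side of (\ref{slice}) is $\sigma|\dot\Upsilon(0)|^2+O(\sigma^2)+o(1)$. By the intermediate value theorem it vanishes for some $\sigma=\sigma_k\to0$.

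It remains to check that $\uu_k\in\B_1$. No uniform bound is needed, so constants may now depend on $k$. The Lagrangians are transverse at $\x_i^{\epsilon_k}$. So on the corresponding end, $\dist(w_k,\x_i^{\epsilon_k})\leq C\ell(s)$, where $\ell(s)$ is the length of $w_k$ on the vertical segment. We have $\ell\in L^2$ by proposition \ref{area}, and $\Upsilon$ converges exponentially. Hence $u_k\in L^2$. On the ends $|Du_k|\leq C(|Dw_k|+|u_k|+|\dot\Upsilon|)$, so $Du_k\in L^2$. Finally $\rho^{1/2}Du_k$ is bounded by proposition \ref{small}, so $\rho^{1/4}Du_k\in L^4$.

Theorem \ref{exist} now gives $w_k=w_\Upsilon^{\epsilon_k}$ for large $k$, a contradiction.
\epf

\end{document}
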